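\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\dc{\mathop{\downarrow}\nolimits}
\newcommand\cl{\operatorname{cl}}
\newcommand\dom{\operatorname{dom}}
\newcommand\lub{\operatorname{lub}}
\newcommand\Max{\operatorname{Max}}
\newcommand\Pfx{\operatorname{Pfx}}
\newcommand\Cover{\mathit{Cover}}
\newcommand\Sy{\mathfrak S}
\newcommand\Xy{\mathfrak X}
\newcommand\Clover{\mathbf{Clover}}

\begin{document}

\title[A Short Proof of the Flattability Theorem]{Forward Analysis for Complete WSTS:\\ A Short Proof of the Flattability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel and Goubault-Larrecq proved that their $\Clover$ procedure
terminates on a complete well-structured transition system if and only
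if the system is clover-flattable, and that the weak, ordinary and
strong forms of this property agree. We give a short, self-contained
proof. A terminating execution yields a flattening, read off from the
list of words it has accelerated. Conversely, two accelerations and
finitely many ordinary steps are enough to bound all the iterates of a
loop. The theorem on cover-flattability follows from the same
argument, and neither continuity nor well-foundedness of the state
space turns out to be needed for the characterization of termination.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}

The \emph{cover} of a state in a well-structured transition system
(WSTS) consists of all states that lie below a reachable one. Forward
analyses try to describe it finitely by \emph{accelerating} loops,
that is, by jumping to the limit of an increasing sequence of
iterates. The $\Clover$ procedure of Finkel and Goubault-Larrecq
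\cite{FG12} is an abstract analysis of this kind. It need not
terminate. The main theorem of that paper
\cite[Theorem~5.21]{FG12} says that it terminates exactly when the
system is \emph{clover-flattable}: roughly, when a system without
nested loops already generates the closure of the cover.

\subsection*{State of the Art}

Acceleration goes back to Karp and Miller \cite{KM69}. For the exact
computation of reachability sets, the link between termination and
flatness is due to Bardin, Finkel, Leroux and Schnoebelen
\cite{BFLS05} and to Leroux and Sutre \cite{LS05}. We take from this
line of work the idea of reasoning on expressions $w_1^*\cdots w_k^*$.
The case of $\Clover$ is harder, because the procedure computes single
limit states rather than sets of iterates, and it is forced to jump
whenever a jump is possible. Later papers quote the theorem
\cite{CFS16,BFG20}, but we know of no proof other than that of
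\cite{FG12}.

That proof obtains termination from a partition of the orbit of a loop
into isolated points and arithmetic progressions (Lemma~5.19 there).
The partition is built from a doubly minimal pair of indices, and
describes the closure of the orbit exactly. The procedure is then
steered to the least upper bound of each piece, and the conclusion is
drawn by comparing the clovers of the system and of its flattening
(Proposition~5.20). The converse direction uses the correctness of the
procedure, and approximates each element of the clover by finite runs
(Theorem~5.5, Lemma~5.17, Proposition~5.18). Both directions rely on
the finite description of closed sets in continuous well-ordered dcpos
(Lemma~3.5, Proposition~3.7).

\subsection*{Our Contribution}

We show that termination and the three forms of flattability are all
equivalent to one condition: for some words $w_1,\dots,w_k$, the
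states reached along $w_1^*\cdots w_k^*$ are dense in the reachability
set. No result of \cite{FG12} is used in the proof.

First, we dispense with the partition (Lemma~\ref{lem:orbit}). It is
enough to bound an orbit from above, and one limit does this. Any
increasing pair in the orbit can be used to find that limit. Either
the procedure can land on the first state of the pair, or the jump
that prevents it is itself an increasing pair, starting from a state
the procedure already holds.

Second, the converse direction becomes a loop invariant
(Lemma~\ref{lem:inv}): the words accelerated so far, starred and
listed in order, account for everything computed so far. Thus the
argument needs no structure theory of closed sets, and clovers play no
part in it.

Third, the same condition gives the theorem on covers
\cite[Theorem~5.26]{FG12} without completing the flattening.

Some ingredients are kept from \cite{FG12}: extracting a period from
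the well-ordering, treating the stars one at a time, and the
synchronized product. Lemmas~\ref{lem:inv} and~\ref{lem:test} refine
the arguments for Proposition~5.3 and Theorem~5.5 there.

\section{Preliminaries}

\subsection{Posets and Scott Closure}

In a poset, $\dc E$ is the set of elements below some element of $E$,
and $\Max E$ is the set of maximal elements of $E$. A poset is a
\emph{wpo} if every infinite sequence in it has terms $x_i\le x_j$
with $i<j$. It is a \emph{dcpo} if every directed subset has a least
upper bound (lub).

We use only the basic facts on the Scott topology of a dcpo
\cite{AJ94}. A set is \emph{closed} if it is downward-closed and
contains the lubs of its directed subsets. We write $\cl(E)$ for the
closure of $E$. Note that $\cl(\dc E)=\cl(E)$, and that $\dc B$ is
closed when $B$ is finite. A dcpo is \emph{continuous} if each element
is the directed lub of the elements way below it. This property
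appears in the definitions below, but we shall only need that finite
disjoint sums inherit it.

A partial map $h$ between dcpos is \emph{partial continuous} if its
domain is open and it is monotonic and preserves directed lubs on that
domain. Equivalently, $h^{-1}(U)$ is open for every open $U$. Such maps
are closed under composition. Writing $h\langle E\rangle$ for the image
of $E\cap\dom h$, we have
\begin{equation}\label{eq:cont}
  h\langle\cl(E)\rangle\subseteq\cl(h\langle E\rangle).
\end{equation}
Indeed, the inverse image of the complement of the right-hand side is
open and misses $E$, so it misses $\cl(E)$.

\subsection{Complete WSTS}

An \emph{ordered functional transition system} $\Sy=(S,F,\le)$ is a
poset $S$ with a finite set $F$ of monotonic partial maps $S\to S$
whose domains are upward-closed. Words over $F$ act on the right:
$s\cdot w$ is obtained by applying the letters of $w$ to $s$ in order.
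When it is defined, $w$ is \emph{fireable} from $s$, and we write
$s\in\dom w$. For $E\subseteq S$ and $L\subseteq F^*$, the set
$E\cdot L$ consists of all defined $s\cdot w$ with $s\in E$, $w\in L$.
By \emph{monotonicity} we mean that if $s\le t$ and $s\cdot w$ is
defined, then $t\cdot w$ is defined and $s\cdot w\le t\cdot w$. The
\emph{cover} of $s$ is $\Cover_\Sy(s)=\dc(s\cdot F^*)$.

The system is a \emph{functional WSTS} if $S$ is a wpo. It is a
\emph{complete WSTS} if, in addition, $S$ is a continuous dcpo and the
maps in $F$ are partial continuous. In that case \eqref{eq:cont} gives,
for all $E\subseteq S$ and $L\subseteq F^*$,
\begin{equation}\label{eq:post}
  \cl(E)\cdot L\subseteq\cl(E\cdot L).
\end{equation}

In a complete WSTS, the \emph{acceleration} of $g\in F^*$ at
$s\in\dom g$ is
\[
  g^\infty(s)=\lub\{s\cdot g^n\mid n\in\mathbb N\}\ \text{ if } s<s\cdot g,
  \qquad g^\infty(s)=s\cdot g\ \text{ otherwise.}
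\]
In the first case the iterates are defined and form a chain, by
monotonicity. The following properties are immediate.
\begin{enumerate}
\item[(A1)] $s\cdot g\le g^\infty(s)$, with equality unless $s<s\cdot g$.
\item[(A2)] If $s\le s\cdot g$, then $s\cdot g^n\le g^\infty(s)$ for all $n$.
\item[(A3)] $g^\infty(s)\in\cl(s\cdot g^*)$.
\end{enumerate}
The system is \emph{$\infty$-effective} if its ordering, transitions
and accelerations are computable. This only serves to make the
procedure below executable.

An \emph{rlre} (restricted linear regular expression) is a language of
the form $w_1^*\cdots w_k^*$, with $k\ge0$ and $w_1,\dots,w_k$ words.

\section{Termination of the Clover Procedure}
\label{sec:term}

Fix a complete WSTS $\Sy=(S,F,\le)$ and a state $s_0$, and let
$R=s_0\cdot F^*$ be the reachability set. The procedure
$\Clover_\Sy(s_0)$ of \cite{FG12} is the following.
\begin{center}
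\begin{tabular}{l}
1. $A\leftarrow\{s_0\}$;\\
2. \textbf{while} $A\cdot F\not\subseteq\dc A$ \textbf{do}\\
\qquad fairly choose $g\in F^*$ and $a\in A\cap\dom g$, and add $g^\infty(a)$ to $A$;\\
3. \textbf{return} $\Max A$.
\end{tabular}
\end{center}
In an execution, let $A_n$ be the finite set obtained after $n$
iterations, and let $g_n$ be the word chosen in the $n$th iteration.
The execution is \emph{fair} if it is finite, or if for every $m$,
every pair $(g,a)$ with $a\in A_m\cap\dom g$ is chosen after iteration
$m$. Fair executions exist, by dovetailing.

\begin{defi}[Dense rlre]
An rlre $L\subseteq F^*$ is \emph{dense} for $(\Sy,s_0)$ if
$R\subseteq\cl(s_0\cdot L)$.
\end{defi}

\subsection{What an Execution Computes}

\begin{lem}[Invariant]\label{lem:inv}
In every execution, $A_n\subseteq\cl(s_0\cdot g_1^*\cdots g_n^*)$.
\end{lem}

\begin{proof}
Let $E_n=s_0\cdot g_1^*\cdots g_n^*$, so that $E_0=A_0$ and
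$E_n\subseteq E_{n+1}$. Assume $A_n\subseteq\cl(E_n)$, and let $(g,a)$
be the next choice. By \eqref{eq:post},
$a\cdot g^*\subseteq\cl(E_n\cdot g^*)=\cl(E_{n+1})$. By (A3), the new
state $g^\infty(a)$ lies in $\cl(E_{n+1})$.
\end{proof}

\begin{lem}[Exit Test]\label{lem:test}
The loop exits at $A_n$ iff $R\subseteq\dc A_n$. In that case
$\dc A_n=\cl(R)$.
\end{lem}

\begin{proof}
If $A_n\cdot F\subseteq\dc A_n$, then $\dc A_n$ is stable under $F$ by
monotonicity. It contains $s_0$, hence $R$. Conversely, assume
$R\subseteq\dc A_n$. Since $\dc A_n$ is closed, and
$A_n\subseteq\cl(R)$ by Lemma~\ref{lem:inv}, we get $\dc A_n=\cl(R)$.
This set is stable under $F$ by \eqref{eq:post}, so the loop exits.
\end{proof}

\subsection{Bounding the Iterates of a Loop}

The next lemma is the heart of the proof, and the only place in this
section where the well-ordering is used.

\begin{lem}[Orbits]\label{lem:orbit}
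Let $A\subseteq S$ be such that $h^\infty(a)\in A$ for all $h\in F^*$
and $a\in A\cap\dom h$. Call a set \emph{dominated} if it is contained
in $\dc B$ for some finite $B\subseteq A$. If $E$ is dominated, then so
is $E\cdot g^*$, for every $g\in F^*$.
\end{lem}

\begin{proof}
By (A1), every finite subset of $A\cdot F^*$ is dominated. By
monotonicity, and since a finite union of dominated sets is dominated,
it suffices to consider $a\cdot g^*$ with $a\in A$. If this set is
finite, we are done. Otherwise all the iterates are defined, and since
$S$ is a wpo,
\[
  a\cdot g^i\le a\cdot g^{i+p}\qquad\text{for some } i\ge0,\ p\ge1.
\]
We may assume that $a\cdot g^i\in A$. Indeed, by (A1), either
$a\cdot g^i=(g^i)^\infty(a)\in A$, or $a<a\cdot g^i$. In the second
case $i\ge1$, and we replace $(i,p)$ by $(0,i)$.

Now $c=(g^p)^\infty(a\cdot g^i)$ is in $A$. By (A2),
$a\cdot g^{i+np}\le c$ for all $n$, hence
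$a\cdot g^{i+np+r}\le c\cdot g^r$ for all $n$ and $r$. So every element
of $a\cdot g^*$ is below an element of
\[
  \{a\cdot g^r\mid 0\le r<i\}\cup\{c\cdot g^r\mid 0\le r<p\},
\]
which is a finite subset of $A\cdot F^*$.
\end{proof}

\begin{prop}[Termination]\label{prop:term}
If some execution of $\Clover_\Sy(s_0)$ is finite, then there is a
dense rlre. If there is a dense rlre, then every fair execution is
finite.
\end{prop}

\begin{proof}
If an execution exits at $A_n$, then
$R\subseteq\dc A_n\subseteq\cl(s_0\cdot g_1^*\cdots g_n^*)$ by
Lemmas~\ref{lem:test} and~\ref{lem:inv}. So $g_1^*\cdots g_n^*$ is
dense.

Now let $L=w_1^*\cdots w_k^*$ be dense, and suppose that some fair
execution is infinite. By fairness, $A=\bigcup_nA_n$ satisfies the
hypothesis of Lemma~\ref{lem:orbit}. Applying that lemma $k$ times,
starting from $\{s_0\}$, shows that $s_0\cdot L$ is dominated. Hence
$s_0\cdot L\subseteq\dc A_n$ for some $n$. As $\dc A_n$ is closed and
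$L$ is dense, $R\subseteq\dc A_n$. By Lemma~\ref{lem:test} the loop
exits at $A_n$, a contradiction.
\end{proof}

In particular, either all fair executions terminate or none does, so
the phrase ``$\Clover_\Sy(s_0)$ terminates'' is unambiguous.

\section{Flattable Systems}

It remains to match dense rlres with the notions of flattability of
\cite{FG12}, which we recall.

\subsection{Clover-Flattability}

Let $\Sy_1=(S_1,F_1,\le)$ be an ordered functional transition system
with initial state $s_1$, and write $R_1=s_1\cdot F_1^*$. It is
\emph{flat} if some rlre contains all the words fireable from $s_1$. A
\emph{morphism} $\varphi:\Sy_1\to\Sy$ consists of maps $S_1\to S$ and
$F_1\to F$ such that, whenever $s\cdot f$ is defined,
$\varphi(s)\cdot\varphi(f)$ is defined and equals $\varphi(s\cdot f)$.
This property extends from letters to words. A \emph{flattening} of
$\Sy$ is a flat $\Sy_1$ together with such a morphism. It is
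\emph{monotonic} if $\varphi$ is monotonic on states. It is
\emph{continuous} if $\Sy_1$ is a complete WSTS and $\varphi$ is
continuous on states.

An \emph{rl-automaton} for an rlre $L\subseteq F^*$ is a deterministic
finite automaton $\mathcal A=(F,Q,\delta,q_0)$, with $\delta$ partial
and all states final, that recognizes the set $\Pfx(L)$ of prefixes of
words of $L$. To obtain one, take a deterministic automaton for $L$,
delete the states that cannot reach a final state, and make the others
final.

The \emph{synchronized product} $\Sy\times\mathcal A$ has states
$S\times Q$, where $(s,q)\le(s',q')$ iff $s\le s'$ and $q=q'$. Its
initial state is $(s_0,q_0)$. For each $f\in F$ that labels an edge of
$\mathcal A$, it has the transition
$(s,q)\mapsto(s\cdot f,\delta(q,f))$. This transition determines $f$,
and we denote it by $f$ as well. The morphism $\pi_1$ sends $(s,q)$ to
$s$ and $f$ to $f$.

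\begin{defi}[Clover-Flattability]\label{def:flat}
Given a continuous flattening $(\Sy_1,\varphi)$ of $\Sy$, put
\[
  C=\cl(\Cover_\Sy(s_0)),\qquad
  C_1=\cl\bigl(\varphi\langle\cl(\Cover_{\Sy_1}(s_1))\rangle\bigr).
\]
The pair $(\Sy,s_0)$ is:
\begin{enumerate}
\item \emph{clover-flattable} if $\varphi(s_1)=s_0$ and $C=C_1$ for
  some continuous flattening;
\item \emph{weakly clover-flattable} if $\varphi(s_1)\le s_0$ and
  $C\subseteq C_1$ for some continuous flattening;
\item \emph{strongly clover-flattable} if $C=C_1$ for
  $(\Sy_1,\varphi)=(\Sy\times\mathcal A,\pi_1)$, for some rl-automaton
  $\mathcal A$.
\end{enumerate}
\end{defi}

By \eqref{eq:cont}, these sets are simply $C=\cl(R)$ and
$C_1=\cl(\varphi\langle R_1\rangle)$. The next lemma checks that the
third case is an instance of the first.

\begin{lem}[Products]\label{lem:prod}
Let $\mathcal A$ be an rl-automaton for $L$. Then
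$(\Sy\times\mathcal A,\pi_1)$ is a continuous flattening of $\Sy$, and
its reachability set $R_1$ satisfies
\begin{equation}\label{eq:prod}
  s_0\cdot L\subseteq\pi_1\langle R_1\rangle\subseteq R.
\end{equation}
\end{lem}

\begin{proof}
The poset $S\times Q$ is a disjoint sum of finitely many copies of $S$.
Every directed set lies in one copy, and every infinite sequence visits
some copy infinitely often. So $S\times Q$ is a continuous dcpo and a
wpo, and $\pi_1$ is continuous. On each copy, the transition $f$ is
either undefined or acts as the map $f$ into a single copy, so it is
partial continuous.

A word is fireable from $(s_0,q_0)$ iff it is fireable from $s_0$ and
belongs to $\Pfx(L)$. This gives \eqref{eq:prod}. For flatness, let
$L=w_1^*\cdots w_k^*$, and spell out $w_1\cdots w_k$ as a sequence of
letters $f_1\cdots f_m$. A word of $\Pfx(L)$ is a word of $L$, possibly
followed by a prefix of some $w_i$. It therefore lies in the rlre
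$Lf_1^*\cdots f_m^*$.
\end{proof}

\begin{prop}\label{prop:flat}
If $(\Sy,s_0)$ is weakly clover-flattable, then there is a dense rlre.
If there is a dense rlre, then $(\Sy,s_0)$ is strongly
clover-flattable.
\end{prop}

\begin{proof}
Take a flattening as in Definition~\ref{def:flat}(2), whose fireable
words lie in $w_1^*\cdots w_k^*$, and let
$L=\varphi(w_1)^*\cdots\varphi(w_k)^*$. If $u$ is fireable from $s_1$,
then $\varphi(u)\in L$ and
$\varphi(s_1\cdot u)=\varphi(s_1)\cdot\varphi(u)\le s_0\cdot\varphi(u)$.
Thus
\begin{equation}\label{eq:image}
  \varphi\langle R_1\rangle\subseteq\dc(s_0\cdot L),
\end{equation}
and $R\subseteq C\subseteq C_1\subseteq\cl(s_0\cdot L)$. So $L$ is
dense.

If $L$ is dense, take an rl-automaton for $L$. The two outer sets in
\eqref{eq:prod} have closure $\cl(R)$, hence so does the middle one.
That is, $C_1=C$.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
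For an $\infty$-effective complete WSTS $\Sy$ and a state $s_0$, the
following are equivalent:
\begin{enumerate}
\item $(\Sy,s_0)$ is clover-flattable;
\item $(\Sy,s_0)$ is weakly clover-flattable;
\item $(\Sy,s_0)$ is strongly clover-flattable;
\item $\Clover_\Sy(s_0)$ terminates;
\item some rlre is dense for $(\Sy,s_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:prod} gives (3)$\Rightarrow$(1), and
(1)$\Rightarrow$(2) is trivial. Proposition~\ref{prop:flat} gives
(2)$\Rightarrow$(5)$\Rightarrow$(3), and Proposition~\ref{prop:term}
gives (4)$\Leftrightarrow$(5).
\end{proof}

By Lemma~\ref{lem:test}, a terminating execution returns
$\Max\cl(\Cover_\Sy(s_0))$. This is the \emph{clover} of $s_0$. (It is
defined in \cite{FG12} as the set of maximal lubs of directed subsets
of the cover. The two descriptions agree because, in a continuous dcpo,
the closure of a downward-closed set consists of the lubs of its
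directed subsets \cite[Proposition~3.5]{FG09}.)

\subsection{Cover-Flattability}

Let $\Xy=(X,F,\le)$ be a functional WSTS, not necessarily complete, and
let $x_0\in X$. The pair $(\Xy,x_0)$ is \emph{cover-flattable} if it
has a monotonic flattening $(\Xy_1,\varphi)$, with initial state $x_1$,
such that $\varphi(x_1)=x_0$ and
$\Cover_\Xy(x_0)=\dc\varphi\langle\Cover_{\Xy_1}(x_1)\rangle$. The
\emph{weak} form replaces these equalities by $\le$ and $\subseteq$
respectively. The \emph{strong} form asks that
$\Cover_\Xy(x_0)=\pi_1\langle\Cover_{\Xy\times\mathcal A}(x_0,q_0)\rangle$
for some rl-automaton $\mathcal A$.

The states of the \emph{completion} $\widehat\Xy$ are the ideals of
$X$, that is, its directed downward-closed subsets. They are ordered by
inclusion, and directed lubs are unions. If an ideal $I$ meets
$\dom f$, then $I\cdot f=\dc f\langle I\rangle$. Let $\eta(x)=\dc x$.
By monotonicity, $\eta(x)\cdot w=\eta(x\cdot w)$, each side being
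defined when the other is. The hypothesis of the next theorem is what
\cite{FG12} calls being an $\infty$-effective $\omega^2$-WSTS.

\begin{thm}\label{thm:cover}
Assume that $\widehat\Xy$ is an $\infty$-effective complete WSTS. The
three forms of cover-flattability of $(\Xy,x_0)$ are equivalent to each
other, and to the conditions of Theorem~\ref{thm:main} for
$(\widehat\Xy,\eta(x_0))$. When they hold, the set $A$ returned by the
procedure satisfies $\Cover_\Xy(x_0)=\eta^{-1}(\dc A)$.
\end{thm}

\begin{proof}
Consider the condition
\[
  (*)\qquad x_0\cdot F^*\subseteq\dc(x_0\cdot L)\quad\text{for some rlre } L.
\]
In all three forms of cover-flattability, the set compared with
$\Cover_\Xy(x_0)$ equals $\dc\varphi\langle x_1\cdot F_1^*\rangle$. (In
the strong form, $\pi_1$ maps downward-closed sets to downward-closed
sets.) The proofs of \eqref{eq:prod}, of \eqref{eq:image} and of the
flatness of products used no continuity. So the weak form implies $(*)$
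by \eqref{eq:image}, and $(*)$ implies the strong form by
\eqref{eq:prod}. The strong form implies the ordinary one, since
products are monotonic flattenings, and the ordinary form implies the
weak one.

Next, for $x\in X$ and $Y\subseteq X$,
\[
  \eta(x)\in\cl(\eta\langle Y\rangle)\iff x\in\dc Y.
\]
From right to left, this holds because closed sets are downward-closed.
From left to right, it holds because the ideals contained in $\dc Y$
form a closed set that contains $\eta\langle Y\rangle$. Taking
$Y=x_0\cdot L$ shows that $(*)$ is condition~(5) for
$(\widehat\Xy,\eta(x_0))$. Taking $Y=x_0\cdot F^*$ and using
Lemma~\ref{lem:test} gives the last claim.
\end{proof}

\section{Conclusion and Perspectives}

The characterization of termination rests on one loop invariant and one
bound on orbits. The proof also shows that two of the hypotheses can be
dropped.

Continuity of the dcpo was never used for Theorem~\ref{thm:main},
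except to pass it on to products. Well-foundedness is not needed
either. Suppose only that $S$ has no infinite antichain, as in the
well-behaved transition systems of Blondin, Finkel and McKenzie
\cite{BFM17}. An infinite orbit in Lemma~\ref{lem:orbit} then contains
comparable states $a\cdot g^i$ and $a\cdot g^j$ with $i<j$. If
$a\cdot g^i\le a\cdot g^j$, the proof is unchanged. Otherwise
$a\cdot g^n\le a\cdot g^{n-(j-i)}$ for all $n\ge j$, so the orbit lies
below its first $j$ elements and is dominated. Finite sums create no
infinite antichain. Hence Theorem~\ref{thm:main} remains true when the
state spaces of complete systems are only required to be dcpos without
infinite antichains.

This last requirement cannot simply be removed. The set $\mathbb N$,
ordered by equality and equipped with the successor map, is a flat
system on a dcpo, and $\Clover$ does not terminate on it.

\end{document}
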